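\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\theoremstyle{plain}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}

\newcommand{\Zp}{{\mathbb{Z}_p}}
\newcommand{\Qp}{{\mathbb{Q}_p}}
\newcommand{\OL}{\mathcal{O}_L}
\newcommand{\A}{\mathcal{A}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\mbx}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title[Faithfulness of Verma modules: an elementary proof]{An elementary proof that Verma modules \\ for Iwasawa algebras are faithful}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We deduce the theorem of Ardakov and Wadsley on the faithfulness of Verma modules for rational Iwasawa algebras from the Stone--Weierstrass theorem and the identity theorem for power series. The argument works for every prime $p$, and applies to a wide class of induced modules for compact $p$-adic analytic groups.
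\end{abstract}
\subjclass[2010]{16D25, 22E50, 22E35}
\maketitle

\section{Introduction}

\subsection{Annihilators in Iwasawa algebras}
The Iwasawa algebra of a simple $p$-adic Lie group is expected to have very few two-sided ideals. One way to test this expectation is to compute the annihilators of natural infinite dimensional modules, and the first modules to try are those induced from closed subgroups. Harris \cite{Harris} claimed that many such modules have non-zero annihilators. For open pro-$p$ subgroups of $SL_2(\Zp)$ this was disproved by the results of \cite{Ard06} and \cite{AWZ}, and Ardakov and Wadsley \cite{AW} then showed that Verma modules are faithful in all types. The purpose of this note is to give a short proof of their theorem.

Let $L$ be a finite extension of $\Qp$, and let $K \supseteq L$ be a complete discretely valued extension field with valuation ring $R$. The Iwasawa algebra of a compact $p$-adic analytic group $G$ is
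\[ KG := K \otimes_R \varprojlim R[G/U], \]
where $U$ runs over the open normal subgroups of $G$.

\subsection{The main result}
Let $\mb{G}$ be a connected split semisimple affine algebraic group scheme over $\OL$, with Borel subgroup scheme $\mb{B}$. In \S\ref{PfA} we prove

\begin{thma}
Let $G$ be an open subgroup of $\mb{G}(\OL)$ whose centre is trivial, and put $B := G \cap \mb{B}(\OL)$. For every locally $L$-analytic character $\theta : B \to K^\times$, the Verma module $KG \otimes_{KB} K_\theta$ is a faithful $KG$-module.
\end{thma}

This is \cite[Theorem A]{AW}, without the assumptions made there that $\mb{G}$ is simply connected and that $p$ is odd and very good for $\mb{G}$.

The proof in \cite{AW} embeds the Iwasawa algebra of a congruence kernel into an affinoid enveloping algebra, and finds the annihilator of an affinoid Verma module using characteristic varieties and the nilpotent cone in characteristic $p$. It returns to the Iwasawa algebra through an independence theorem for locally analytic distributions, which rests on the controller subgroup theorem of \cite{Ard12}. It then passes to $G$ by means of a primeness criterion and Ore localisation. We use none of these ingredients.

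\subsection{A more general result}
Semisimplicity plays a very small part in our argument. Say that a closed subgroup $H$ of $G$ is \emph{locally core-free} if
\[ \bigcap_{x \in \Omega} xHx^{-1} = \{1\} \mbx{for every neighbourhood $\Omega$ of $1$ in $G$.} \]
Equivalently, only the identity of $G$ fixes a neighbourhood of the base point of $G/H$ pointwise. Theorem A is a special case of the following result, proved in \S\ref{PfB}.

\begin{thmb}
Let $H$ be a locally core-free closed subgroup of a compact $p$-adic analytic group $G$, and let $W$ be a non-zero finite dimensional locally $\Qp$-analytic $K$-representation of $H$. Then $KG \otimes_{KH} W$ is a faithful $KG$-module.
\end{thmb}

The idea is easiest to see when $W$ is trivial. An element of the annihilator is then a measure $\mu$ on $G$ such that $\int \psi(gy)\,d\mu(g) = 0$ for all continuous functions $\psi$ on $G/H$ and all $y \in G$. Take $\phi$ locally constant and $\psi$ locally analytic on $G/H$, and consider
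\[ F(x,y) = \int_G \phi(gx)\,\psi(gy)\,d\mu(g) \]
for $x$ and $y$ in a small ball around $1$. This function is locally constant in $x$, analytic in $y$, and zero on the diagonal; these properties force it to vanish. Repeating the argument shows that $\mu$ kills all products $\phi_1(gx_1) \cdots \phi_k(gx_k)$, and such products span a dense space of functions on $G$.

\subsection{Related work}
The idea of multiplying by locally constant functions is taken from earlier work. Ardakov \cite{Ard12} expressed the control of an ideal by a subgroup as stability under such multiplications, and proved that an intersection of controlling subgroups controls. In \cite[\S\S 2--3]{AW} the key point is that these multiplications commute with the right action of distributions supported at the identity. Our \S\ref{Sep} makes use of the same phenomenon, with small translations in place of derivatives, and applies it directly to the annihilator.

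Mann has extended the results of \cite{AW} to generalised Verma modules \cite{Mann1} and to infinite dimensional highest weight modules in type $D$ \cite{Mann2}, with restrictions on $p$. The induction in \cite{Mann1} takes the faithfulness of affinoid Verma modules from \cite{AW} as its base case, and we know of no earlier proof of Theorem A independent of \cite{AW}. Theorem B also covers induction from parabolic subgroups; see Remark \ref{Borel}.

\section{Generalities on functions and measures}

Throughout, $G$ is a compact $p$-adic analytic group and $H$ is a closed subgroup. Unless $L$ is mentioned, ``locally analytic'' means locally $\Qp$-analytic.

\subsection{Continuous functions}\label{SW}
For a profinite set $X$, let $C(X)$ be the $K$-Banach algebra of continuous functions $X \to K$ with the supremum norm. We need Kaplansky's form of the Stone--Weierstrass theorem \cite{Kap}.

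\begin{thm}
A unital $K$-subalgebra of $C(X)$ that separates the points of $X$ is dense in $C(X)$.
\end{thm}

We regard $C(G/H)$ as the subalgebra of right $H$-invariant functions in $C(G)$. For a function $f$ on $G$ and $y \in G$, we write $f^y$ for the right translate
\[ f^y(g) := f(gy). \]

\subsection{Measures}\label{Meas}
We recall the usual description of $KG$. An element $\mu$ of $\varprojlim R[G/U]$ is a finitely additive $R$-valued function on the clopen subsets of $G$. It therefore defines a linear form of norm at most $1$ on the locally constant functions, and this extends uniquely to a continuous form $f \mapsto \mu(f) = \int f\,d\mu$ on $C(G)$. In this way $KG$ is identified with the continuous dual of $C(G)$. Group elements become Dirac measures, and the product is given by
\begin{equation}\label{conv}
(\mu\nu)(f) = \int \Big( \int f(gh)\,d\nu(h) \Big)\,d\mu(g),
\end{equation}
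as one sees by taking $f$ locally constant. In particular $(\mu y)(f) = \mu(f^y)$ for $y \in G$.

Matrix-valued functions are integrated entry by entry. A continuous representation $\rho : H \to GL_r(K)$ makes $K^r$ into a $KH$-module, on which $\nu \in KH$ acts by the matrix $\nu(\rho)$.

\subsection{Analytic functions of a fixed radius}\label{An}
Fix a chart $t : \Omega_0 \stackrel{\cong}{\longrightarrow} \mathbb{Z}_p^d$ on an open neighbourhood of $1$ in $G$ with $t(1) = 0$, and put $\Omega_n := t^{-1}(p^n \mathbb{Z}_p^d)$ for $n \geq 0$.

\begin{defn}
Let $\A_n$ be the set of $f \in C(G)$ that admit an expansion
\[ f^y = \sum_{\alpha \in \mathbb{N}^d} t(y)^\alpha c_\alpha \mbx{for all} y \in \Omega_n, \]
where $c_\alpha \in C(G)$ and $p^{n|\alpha|} c_\alpha \to 0$ as $|\alpha| \to \infty$.
\end{defn}

Clearly $\A_0 \subseteq \A_1 \subseteq \cdots$. Since such series can be added and multiplied, each $\A_n$ is a unital $K$-subalgebra of $C(G)$.

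\begin{lem}
\begin{enumerate}[{(}a{)}]
\item Every locally analytic function $f : G \to K$ lies in some $\A_n$.
\item Let $f \in \A_n$, let $x \in \Omega_n$, and let $\lambda$ be a continuous linear form on $C(G)$. If $\lambda(f^y) = 0$ for all $y$ near $x$, then $\lambda(f^y) = 0$ for all $y \in \Omega_n$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The function $(g,y) \mapsto f(gy)$ is locally analytic on $G \times G$. So each point of $G$ has a compact open neighbourhood $D$ such that $f(gy)$ is given by a single convergent power series on $D \times \Omega_n$, for some $n$. Collecting the powers of $t(y)$ gives an expansion of the required kind over $D$, with $c_\alpha \in C(D)$. Cover $G$ by finitely many such sets $D$, shrink them to make them disjoint, and take the largest $n$.

(b) Fix $y \in \Omega_n$. For $u \in \Zp$, let $y_u \in \Omega_n$ be the point with coordinates $t(x) + u(t(y) - t(x))$. Then
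\[ \lambda(f^{y_u}) = \sum_\alpha \lambda(c_\alpha)\, t(y_u)^\alpha \]
is a power series in $u$ that converges on $\Zp$. It vanishes for all small $u$, so its coefficients are zero. Now put $u = 1$.
\end{proof}

\subsection{Coset spaces}\label{Coset}
Recall that $H$ is an analytic subgroup of $G$, that $G/H$ is a compact $p$-adic analytic manifold, and that $G \to G/H$ is a submersion, so that it has locally analytic local sections \cite[Part II, \S IV.5 and \S V.9]{Serre}.

\begin{lem}
\begin{enumerate}[{(}a{)}]
\item There are locally analytic functions $z_1, \ldots, z_m$ on $G/H$ such that the algebra $K[z_1,\ldots,z_m]$ that they generate is dense in $C(G/H)$.
\item There is a locally analytic map $\beta : G \to H$ with $\beta(gh) = \beta(g)h$ for all $g \in G$ and $h \in H$.
\end{enumerate}
\end{lem}

\begin{proof}
Partition $G/H$ into finitely many clopen sets, each of which lies in a chart and carries a locally analytic section of $G \to G/H$.

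(a) Take the characteristic functions of these sets, together with their coordinate functions extended by zero. These separate points, so Theorem \ref{SW} applies.

(b) The local sections combine to give a locally analytic section $s : G/H \to G$. Put $\beta(g) := s(gH)^{-1} g$.
\end{proof}

\section{Faithfulness of induced modules}

\subsection{Separation of variables}\label{Sep}
The following result is the heart of the proof.

\begin{prop}
Suppose that $H$ is locally core-free in $G$. Let $e : G \to K$ be locally analytic, and let $\mu \in KG$ satisfy
\[ \mu\big((\psi e)^y\big) = 0 \mbx{for all} \psi \in C(G/H) \mbx{and} y \in G. \]
Then $\mu(ae) = 0$ for all $a \in C(G)$.
\end{prop}

\begin{proof}
Let $z_1,\ldots,z_m$ be as in Lemma \ref{Coset}(a). By Lemma \ref{An}(a) we can fix $n$ such that $\A_n$ contains the finitely many functions $e, z_1, \ldots, z_m$. Consider
\[ S := \big\{ a \in C(G) : \mu\big(a \cdot (\psi e)^y\big) = 0 \mbox{ for all } \psi \in C(G/H) \mbox{ and } y \in \Omega_n \big\}. \]
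This is a closed subspace of $C(G)$, and $1 \in S$ by assumption. Taking $\psi = 1$ and $y = 1$, we see that it suffices to prove that $S = C(G)$.

Let $a \in S$, let $x \in \Omega_n$ and let $\phi \in C(G/H)$ be locally constant. We claim that $a\phi^x \in S$. Since $G$ is compact, $\phi$ is invariant under right translation by some open subgroup $U$ of $G$, and so $\phi^x = \phi^y$ for all $y \in xU$. Hence for every $\psi \in C(G/H)$,
\[ \mu\big(a\phi^x \cdot (\psi e)^y\big) = \mu\big(a \cdot (\phi\psi e)^y\big) = 0 \mbx{for all} y \in xU \cap \Omega_n, \]
because $a \in S$ and $\phi\psi \in C(G/H)$. If $\psi \in K[z_1,\ldots,z_m]$, then $\psi e$ lies in the algebra $\A_n$. In this case Lemma \ref{An}(b), applied to the form $\lambda(f) = \mu(a\phi^x f)$, gives
\[ \mu\big(a\phi^x \cdot (\psi e)^y\big) = 0 \mbx{for all} y \in \Omega_n. \]
For each $y$ the left hand side is continuous in $\psi$, so by density this equation holds for every $\psi \in C(G/H)$. This proves the claim.

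It follows that $S$ contains the unital $K$-algebra generated by the functions $\phi^x$, where $x \in \Omega_n$ and $\phi \in C(G/H)$ is locally constant. Let $g, g'$ be distinct elements of $G$. As $H$ is locally core-free, there is $x \in \Omega_n$ with $g^{-1}g' \notin xHx^{-1}$, that is, $gxH \neq g'xH$. Some locally constant $\phi$ takes different values on these two cosets, and then $\phi^x(g) \neq \phi^x(g')$. Thus our algebra separates the points of $G$, and $S = C(G)$ by Theorem \ref{SW}.
\end{proof}

\subsection{Proof of Theorem B}\label{PfB}
Write $W = K^r$, with $H$ acting through $\rho : H \to GL_r(K)$. With $\beta$ as in Lemma \ref{Coset}(b), the map $E := \rho \circ \beta : G \to GL_r(K)$ is locally analytic, and $E(gh) = E(g)\rho(h)$ for $g \in G$ and $h \in H$. Let $\psi \in C(G/H)$. By (\ref{conv}),
\[ (\xi\nu)(\psi E) = \xi(\psi E)\,\nu(\rho) \mbx{for all} \xi \in KG \mbx{and} \nu \in KH. \]
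Therefore $\xi \otimes w \mapsto \xi(\psi E)\,w$ is a well-defined linear map $KG \otimes_{KH} W \to W$.

Suppose that $\mu \in KG$ annihilates $KG \otimes_{KH} W$. Then $\mu y \otimes w = 0$ for all $y \in G$ and $w \in W$, and applying this map gives $\mu\big((\psi E)^y\big) = 0$. So Proposition \ref{Sep} applies to each matrix entry $E_{ij}$, and shows that $\mu$ vanishes on the ideal of $C(G)$ generated by the $E_{ij}$. This ideal contains the unit $\det E$. Hence $\mu = 0$. \qed

\subsection{Conjugates of a Borel subgroup}\label{Borel}
We now return to the semisimple group $\mb{G}$ and its Borel subgroup $\mb{B}$.

\begin{lem}
If $G$ is an open subgroup of $\mb{G}(\OL)$ with trivial centre, then $B = G \cap \mb{B}(\OL)$ is locally core-free in $G$.
\end{lem}

\begin{proof}
Suppose that $g \in G$ satisfies $x^{-1}gx \in B$ for all $x$ near $1$. Let $f$ be a regular function on $\mb{G}_L$ that vanishes on $\mb{B}_L$. The regular function $x \mapsto f(x^{-1}gx)$ vanishes on a neighbourhood of $1$ in the $L$-analytic manifold $\mb{G}(L)$, so its Taylor series at $1$ is zero. Since $\mb{G}_L$ is smooth and irreducible, this function is zero. Therefore $g$ lies in
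\[ N := \bigcap_{x \in \mb{G}(\overline{L})} x\,\mb{B}(\overline{L})\,x^{-1}, \]
a Zariski closed normal subgroup of $\mb{G}(\overline{L})$. Now $N$ is solvable and $\mb{G}$ is semisimple, so $N$ is finite. A finite normal subgroup of a connected algebraic group is central. So $g$ is central in $G$, and $g = 1$.
\end{proof}

\begin{rmk}
Solvability was only used to see that $N$ is finite. This remains true if $\mb{B}_L$ is replaced by any closed subgroup $\mb{P}$ of $\mb{G}_L$ that contains no almost simple factor of $\mb{G}_L$, because the identity component of $N$ is a product of such factors. Thus Theorem B applies to $H = G \cap \mb{P}(L)$. When $\mb{P}$ is parabolic, this gives the faithfulness of the generalised Verma modules $KG \otimes_{KH} W$ for every $p$; compare \cite[Theorem 1]{Mann1}.
\end{rmk}

\subsection{Proof of Theorem A}\label{PfA}
By restriction of scalars from $L$ to $\Qp$, the group $G$ is a compact $p$-adic analytic group, and $\theta$ is a locally $\Qp$-analytic character of its closed subgroup $B$. This subgroup is locally core-free by Lemma \ref{Borel}. Now apply Theorem B with $H = B$ and $W = K_\theta$. \qed

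\begin{thebibliography}{9}

\bibitem{Ard06} K.~Ardakov, \emph{Prime ideals in noncommutative Iwasawa algebras}, Math. Proc. Cambridge Philos. Soc. \textbf{141} (2006), 197--203.

\bibitem{Ard12} K.~Ardakov, \emph{The controller subgroup of one-sided ideals in completed group rings}, in: New trends in noncommutative algebra, Contemp. Math. \textbf{562}, Amer. Math. Soc., 2012, 11--26.

\bibitem{AW} K.~Ardakov and S.~Wadsley, \emph{Verma modules for Iwasawa algebras are faithful}, M\"unster J. Math. \textbf{7} (2014), 5--26; arXiv:1308.5104.

\bibitem{AWZ} K.~Ardakov, F.~Wei and J.~J.~Zhang, \emph{Reflexive ideals in Iwasawa algebras}, Adv. Math. \textbf{218} (2008), 865--901.

\bibitem{Harris} M.~Harris, \emph{The annihilators of $p$-adic induced modules}, J. Algebra \textbf{67} (1980), 68--71.

\bibitem{Kap} I.~Kaplansky, \emph{The Weierstrass theorem in fields with valuations}, Proc. Amer. Math. Soc. \textbf{1} (1950), 356--357.

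\bibitem{Mann1} S.~Mann, \emph{Faithfulness of generalised Verma modules for Iwasawa algebras}, arXiv:2202.08170.

\bibitem{Mann2} S.~Mann, \emph{Faithfulness of highest-weight modules for Iwasawa algebras in type D}, arXiv:2410.20246.

\bibitem{Serre} J.-P.~Serre, \emph{Lie algebras and Lie groups}, second edition, Lecture Notes in Math. \textbf{1500}, Springer, 1992.

\end{thebibliography}
\end{document}
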